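\documentclass[12pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\ga{\gamma}
\def\be{\beta}
\def\de{\delta}
\def\eps{\varepsilon}
\def\vfi{\varphi}
\def\cZ{\mathcal Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Small values of the Euler function\\ without the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Put $c(n)=(n/\vfi(n)-e^\ga\log\log n)\sqrt{\log n}$ and let $N_k=p_1\cdots p_k$
be the $k$-th primorial. Nicolas bounded $c(N_k)$ under the Riemann hypothesis, and
asked how soon his bounds must fail if the hypothesis is false. We give an
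unconditional form of his inequalities and answer this question. A zero
$\frac12+\de+i\tau$ of $\zeta$ with $\de>0$ forces each of $c(N_k)>100$ and
$c(N_k)<-100$ for some $p_k\leq|\tau|^{4/\de}$. Up to an effective constant, the
number $4$ can be replaced by $2+\min(\de/2,13/84)+\eps$, whereas a single quadruple
of zeros off the line has no such effect before $(\tau^2/10)^{1/\de}$.
\end{abstract}

\section{Introduction}

We write $\vfi$ for Euler's function, $\ga$ for Euler's constant and
$N_k=p_1p_2\cdots p_k$, where $p_k$ is the $k$-th prime. In 1983, Nicolas \cite{N1}
showed that the Riemann hypothesis (RH) holds if and only if
$N_k/\vfi(N_k)>e^\ga\log\log N_k$ for every $k$. In 2012 \cite{N2} he studied
$$c(n)=\left(\frac n{\vfi(n)}-e^\ga\log\log n\right)\sqrt{\log n}.$$
Let $\rho$ run over the non-trivial zeros of $\zeta$, with multiplicity, and let
$$\be=\sum_\rho\frac1{\rho(1-\rho)}=2+\ga-\log4\pi=0.04619\ldots$$
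Theorem 1.1 of \cite{N2} states that, under RH, $\limsup c(n)=e^\ga(2+\be)$ and
\begin{align}
c(n)&<e^\ga(2+\be)=3.6444\ldots &&(n\geq N_{120569}),\label{A}\\
c(n)&\leq c(N_{66})=4.0628\ldots &&(n\geq2),\label{B}\\
c(n)&\geq c(2)=2.2085\ldots &&(n\text{ primorial}).\label{C}
\end{align}
Later, Nicolas \cite{N3} found the best threshold in \eqref{A}, and Doukali
\cite{Dou} treated integers coprime to a fixed number, both under RH.

If RH is false, $c(N_k)$ is unbounded in both directions \cite{N2}. The proof rests
on Landau's oscillation theorem and does not locate a counterexample. At the end of
\cite{N2}, Nicolas asks for an upper bound for an index $k>\pi(10^9)$ at which
$c(N_k)>e^\ga(2+\be)$ or $c(N_k)<c(2)$. We know of no such bound in the literature.

Write each zero as $\rho=\frac12+\de+i\tau$, let $\cZ$ be the multiset of zeros with
$\de>0$, and put
$$D(x)=\sum_{\rho\in\cZ}\frac{x^\de}{\tau^2}.$$
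Our main result assumes nothing about the zeros.

\begin{theorem}\label{main}
{\rm(i)} Inequalities \eqref{B} and \eqref{C} hold for each $n$ in their ranges with
$D(\log n)\leq1/5$. Inequality \eqref{A} holds for each $n\geq N_{120569}$ with
$D(\log n)\leq1/(3\log\log n)$.

\smallskip\noindent
{\rm(ii)} For every $\rho\in\cZ$ there are indices $k,k'$ such that
\begin{equation}\label{viol}
c(N_k)>100,\qquad c(N_{k'})<-100
\end{equation}
and $p_k,p_{k'}\leq\frac12|\tau|^{4/\de}$.

\smallskip\noindent
{\rm(iii)} Let $0<\mu\leq1/4$ and $A$ be such that
$|\zeta(\frac12+iv)|\leq A(1+|v|)^\mu$ for all real $v$, and let $0<\eps<1$. There is
a constant $C$, effectively computable from $\eps$ and $A$, such that for every
$\rho\in\cZ$ one can achieve \eqref{viol} with
$$p_k,p_{k'}\leq\bigl(C\,|\tau|^{2+\kappa(\de)+\eps}\bigr)^{1/\de},\qquad
\kappa(\de)=\min(\de/2,\mu).$$
{\rm(iv)} If RH is false and $\de^*=\sup_{\cZ}\de$, then for both signs
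$$\max_{p_k\leq X}\bigl(\pm c(N_k)\bigr)=X^{\de^*+o(1)}\qquad(X\to\infty).$$
\end{theorem}

Under RH we have $D=0$, and (i) reduces to \eqref{A}--\eqref{C}. Part (ii) answers
Nicolas's question. In (iii), every $\mu\in(13/84,1/4]$ is admissible by Bourgain's
theorem \cite{Bou}, and the bound is never worse than
$(C|\tau|^{2+\eps})^{1/\de}\sqrt{|\tau|}$. The number $2$ is the natural limit: if
$\cZ$ consists of one pair of conjugate simple zeros, then by (i) the inequalities
\eqref{B} and \eqref{C} hold for $\log n\leq(\tau^2/10)^{1/\de}$. So (iii) reaches
this exponent as $\de\to0$, and for all $\de$ under the Lindel\"of hypothesis. We have
not removed $\kappa(\de)$ unconditionally; the obstacle is described at the end of the
paper.

Together, (i) and (ii) determine $\log\log$ of the first counterexample within a
factor $5$.

\begin{coro}\label{cor}
Assume that RH is false and put $\Lambda=\min_{\cZ}(\log|\tau|)/\de$. Let $n^*$ be the
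least counterexample to \eqref{B}, or the least counterexample to \eqref{C}, or the
least primorial with $c(n^*)\leq0$. Then
$$\tfrac45\Lambda\leq\log\log n^*\leq4\Lambda .$$
Moreover, Robin's inequality $\sigma(n)<e^\ga n\log\log n$ {\rm\cite{Rob}} fails for
some $n>5040$ with $\log\log n\leq4\Lambda$.
\end{coro}

By \eqref{tails} below, (i) also gives \eqref{B} and \eqref{C} outright for
$\log n\leq2.5\cdot10^{21}$. The bound $\de\leq3/8$ of the recent preprint
\cite{OAI}, which we do not use, would extend this to $\log n\leq10^{28}$.

Nicolas also asked for a better estimate of the lower limit under RH. The results of
\cite{N2} place it between $3.479$ and $3.554$. A computation of Best and Trudgian
\cite{BT} quickly leads to the following.

\begin{theorem}\label{liminf}
Under RH, $3.479<\liminf_{k\to\infty}c(N_k)<3.489$.
\end{theorem}

The closest precedents for (ii) and (iii) are the effective lower bounds for
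$|\psi(x)-x|$ in terms of a given zero, due to Tur\'an, Pintz and Schlage-Puchta (see
\cite{SP} and the account given there). For instance, \cite{SP} obtains
$|\psi(x)-x|\gg x^{1/2+\de}|\tau|^{-1-\eps}$ for some $x\in[X,X^{1+\eps}]$ when
$\de\geq\eps$, $|\tau|>5.5^{1/\eps}$ and $X\geq\max(C,|\tau|^{12000/\eps^3})$. Here we
need both signs, all $\de>0$, and $X$ near $|\tau|^{2/\de}$. From these works we take
the idea of passing to an extremal zero, near which the other zeros are sparse. In place
of power sums we use the Blaschke product over $\cZ$, whose relation to
$|\zeta(\frac12+iv)|$ is familiar from \cite{BSY}.

\subsection{Notation and results used}

Let $\theta,\psi$ be Chebyshev's functions. As in \cite{N2}, we put
$S(x)=\theta(x)-x$ and, for $\Re w<1$,
$$K(x)=\int_x^\infty S(u)\omega(u)\,du,\quad
F_w(x)=\int_x^\infty u^w\omega(u)\,du,\quad
\omega(u)=\frac{1+\log u}{u^2\log^2u}.$$
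We also set $\Phi(x)=-K(x)\sqrt x\log x$ and $x_1=e^{20.5}<8\cdot10^8$.

From \cite[Theorems 10 and 12, Corollary 1]{RS} we use
\begin{equation}\label{cheb}
\theta(x)\geq0.84x\ \ (x\geq101),\qquad\psi(x)\leq1.04x,\qquad
\pi(x)\leq\frac{1.26x}{\log x}\ \ (x>1).
\end{equation}
Costa Pereira \cite{CP} proved that $\varrho(u)=\psi(u)-\theta(u)-\psi(\sqrt u)$ lies
between $0$ and $\psi(u^{1/3})+\psi(u^{1/5})$. Hence
\begin{equation}\label{cp}
0\leq\varrho(u)\leq1.11u^{1/3},\qquad\psi(u)-\theta(u)\leq1.08\sqrt u\qquad(u\geq x_1).
\end{equation}
Two facts from \cite{N2} do not depend on RH. First, $c(n)\leq c(N_k)$ for
$N_k\leq n<N_{k+1}$ (Lemma 3.1 there). Second, \eqref{A}--\eqref{C} were checked there
for the primorials $N_k$ with $k\leq k_0=\pi(10^9)$. So
\begin{equation}\label{small}
\text{\eqref{A}, \eqref{B}, \eqref{C} hold in their ranges for }n<N_{k_0+1}.
\end{equation}

By Platt and Trudgian \cite{PT}, every $\rho\in\cZ$ has $|\tau|>H=3\cdot10^{12}$. By
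Rosser \cite[Theorem 19]{Ros}, the number $N(T)$ of zeros with $0<\tau\leq T$
satisfies, for $T\geq2$,
\begin{equation}\label{rosser}
\Bigl|N(T)-\frac T{2\pi}\log\frac T{2\pi e}-\frac78\Bigr|
\leq0.137\log T+0.443\log\log T+1.588 .
\end{equation}
The symmetry of the zeros and the bound $N(T)\leq T\log T/(2\pi)$ for $T\geq H$ give
$\sum_\cZ|\tau|^{-1-a}\leq\frac{1+a}{2\pi H^a}\bigl(\frac{\log H}a+\frac1{a^2}\bigr)$
for $a>0$. In particular,
\begin{equation}\label{tails}
\sum_\cZ\tau^{-2}\leq4\cdot10^{-12},\qquad\sum_\cZ|\tau|^{-6/5}\leq0.11,\qquad
D(x)\leq4\cdot10^{-12}\sqrt x\ \ (x\geq1).
\end{equation}
Finally, to each zero we attach $z=\rho-\frac12=\de+i\tau$ and
$a_\rho=1/(\rho(1-\rho))$. When $\de\ne0$ we have $|\tau|>H$, so that
\begin{equation}\label{arho}
0.99\,\tau^{-2}\leq\Re a_\rho\leq|a_\rho|\leq\tau^{-2}.
\end{equation}

\subsection{Organization of the article}

Section \ref{sK} estimates $K(x)$ without RH, and Section \ref{sc} compares $c(n)$
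with $K$. In Section \ref{sz} we show that a zero off the line is incompatible with a
one-sided bound for $c(N_k)$ over a long range. The theorems and the corollary are
proved in Section \ref{sp}.

\section{Estimate of $K(x)$}\label{sK}

Throughout this section, $x=e^t>1$.

\begin{lem}
For $\Re w<1$,
\begin{equation}\label{Fw}
te^{t/2}F_w(x)=e^{(w-1/2)t}\left(\frac1{1-w}
-w\int_0^\infty\frac{e^{-\xi t}\,d\xi}{(1-w+\xi)^2}\right).
\end{equation}
\end{lem}

\begin{proof}
Since $1/v+1/v^2=\int_0^\infty(1+\xi)e^{-\xi v}d\xi$, we have
$$F_w(x)=e^{(w-1)t}\int_0^\infty\Bigl(1+\frac w{1-w+\xi}\Bigr)e^{-\xi t}d\xi .$$
Now integrate by parts.
\end{proof}

In particular,
\begin{equation}\label{u}
u_\rho(t):=te^{t/2}\frac{F_\rho(x)}\rho
=e^{zt}\left(a_\rho-\int_0^\infty\frac{e^{-\xi t}\,d\xi}{(1-\rho+\xi)^2}\right).
\end{equation}
Put $b_\rho=|\rho|^{-2}$ if $\de=0$ and $b_\rho=\tau^{-2}$ otherwise. Then
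\begin{equation}\label{ub}
|u_\rho(t)|\leq\Bigl(1+\frac1t\Bigr)b_\rho x^\de,\qquad
\sum_{\de\leq0}b_\rho\leq\be,\qquad\sum_\rho b_\rho x^\de\leq\be+D(x).
\end{equation}
For the second inequality, note that by \eqref{arho} a zero with $\de<0$ and its mirror
image $1-\bar\rho$ together contribute more than $b_\rho$ to $\be=\sum\Re a_\rho$.

\begin{prop}\label{pK}
For $x\geq x_1$,
\begin{gather}
1.85-1.07D(x)\leq\Phi(x)\leq2+\be+1.07D(x)-\frac{0.4}{\log x},\label{Phi}\\
0\leq\Phi(x)-\sum_\rho u_\rho(t)\leq2.2.\label{Phiu}
\end{gather}
\end{prop}

\begin{proof}
The explicit formula \cite[Theorem 12.5]{MV} reads
$\psi(u)=u-\sum_\rho u^\rho/\rho-j(u)$ almost everywhere, with $0<j(u)<2$ for
$u\geq2$. The series converges boundedly on compact intervals. By \eqref{ub},
$\sum_\rho|F_\rho(y)/\rho|\to0$ as $y\to\infty$, so we may integrate termwise against
$\omega$ over $[x,\infty)$. This gives
\begin{equation}\label{Kex}
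\Phi(x)=\sum_\rho u_\rho(t)+t\sqrt x\int_x^\infty
\bigl(j(u)+\psi(u)-\theta(u)\bigr)\omega(u)\,du .
\end{equation}
We have $\int_x^\infty\omega=1/(xt)$. By \eqref{Fw} and
$1-4\xi\leq(1+2\xi)^{-2}\leq1$,
$$2-\frac2t\leq t\sqrt x\,F_{1/2}(x)\leq2-\frac2t+\frac8{t^2}\leq2,\qquad
t\sqrt x\,F_{1/3}(x)\leq\frac32x^{-1/6}.$$
With \eqref{cp}, this proves \eqref{Phiu}.

For \eqref{Phi}, write $\psi(u)-\theta(u)=\psi(\sqrt u)+\varrho(u)$ in \eqref{Kex} and
apply the explicit formula to $\psi(\sqrt u)$. Its zeros contribute
$-t\sqrt x\sum_\rho F_{\rho/2}(x)/\rho$. By \eqref{Fw}, \eqref{ub} and
$|2-\rho|\geq|1-\rho|$, this has modulus at most $2x^{-1/4}(1+1/t)(\be+D(x))$. As
$t\geq20.5$, the two sums over zeros are together bounded by
$$(1+2x^{-1/4})(1+1/t)(\be+D(x))\leq(1+1.26/t)(\be+D(x))\leq\be+\frac{0.06}t+1.07D(x).$$
The contribution of $\varrho$ lies between $0$ and $1.665x^{-1/6}\leq1.13/t$. That of
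$j(u)-j(\sqrt u)$ has modulus at most $2/\sqrt x\leq0.002/t$. Finally
$8/t^2\leq0.4/t$. Adding these estimates gives \eqref{Phi}.
\end{proof}

\section{Bounding $c(n)$}\label{sc}

For $\log n\geq2$, put $g(n)=\log\bigl(n/(e^\ga\vfi(n)\log\log n)\bigr)$. Then
\begin{equation}\label{cg}
c(n)=e^\ga\sqrt{\log n}\,\log\log n\,\bigl(e^{g(n)}-1\bigr).
\end{equation}
By \eqref{cheb},
\begin{equation}\label{th}
e^\ga\sqrt{\theta(x)}\log\theta(x)\geq1.6\sqrt x\log x\qquad(x\geq x_1).
\end{equation}
The next lemma is a variant of \cite[Lemma 2.1]{N2}. Evaluating $K$ at $\log n$
removes the term in $S(x)^2$ that occurs there.

\begin{lem}\label{lg}
We have $g(n)\leq-K(\log n)$ whenever $\log n\geq2$. If $x\geq x_1$ and
$p_k\leq x<p_{k+1}$, then $g(N_k)\geq-K(x)-1/x$.
\end{lem}

\begin{proof}
Let $B_1$ be Mertens's constant and $e_p=-\log(1-1/p)-1/p>0$, so that
$\sum_pe_p=\ga-B_1$. Partial summation gives
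\begin{equation}\label{mert}
\sum_{p\leq x}\frac1p=\log\log x+B_1+\frac{S(x)}{x\log x}-K(x).
\end{equation}
Take $x=\log n$. The quantity $1/p-\log p/(x\log x)$ is non-negative exactly when
$p\leq x$, and $\sum_{p\mid n}\log p\leq x$. Therefore
$$\sum_{p\mid n}\frac1p\leq\frac1{\log x}
+\sum_{p\leq x}\Bigl(\frac1p-\frac{\log p}{x\log x}\Bigr)=\log\log x+B_1-K(x).$$
Since $\log(n/\vfi(n))\leq\sum_{p\mid n}1/p+\ga-B_1$, the first assertion follows. The
second follows from \eqref{mert}, from $\sum_{p>x}e_p\leq1/x$, and from the concavity
inequality $\log\log\theta(x)\leq\log\log x+S(x)/(x\log x)$.
\end{proof}

\begin{prop}\label{pc}
If $\log n\geq x_1$ and $D(\log n)\leq1/5$, then
$$c(n)\leq e^\ga\Bigl(2+\be+1.07D(\log n)-\frac{0.39}{\log\log n}\Bigr).$$
If moreover $n=N_k$ with $k>k_0$, then $c(n)\geq2.56$.
\end{prop}

\begin{proof}
Put $x=\log n$, and let $v$ be the right side of \eqref{Phi} divided by
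$\sqrt x\log x$. Then $g(n)\leq v$ and $0<v\leq2.27/(\sqrt x\log x)$. The upper bound
follows from \eqref{cg} and $e^v-1\leq v+v^2$.

If $n=N_k$, then $D(p_k)\leq0.84^{-1/2}D(\log n)\leq0.22$ by \eqref{cheb}. Lemma
\ref{lg} and \eqref{Phi} give $g(N_k)\geq1.6/(\sqrt{p_k}\log p_k)$, and we conclude by
\eqref{cg} and \eqref{th}.
\end{proof}

\begin{lem}\label{ltr}
Fix a sign and $M\geq0$. If $\pm c(N_k)\leq M$ for all $p_k\leq X/2$, then
$\pm\Phi(y)\leq M+0.1$ for $e^{21}\leq y\leq X/e$.
\end{lem}

\begin{proof}
For the upper sign, choose $k$ with $p_k\leq y<p_{k+1}$. By Lemma \ref{lg}, \eqref{cg}
and \eqref{th},
$$-K(y)-1/y\leq g(N_k)\leq e^{g(N_k)}-1\leq M/(\sqrt y\log y).$$

For the lower sign, choose $k$ with $x=\theta(p_k)\leq y<\theta(p_{k+1})$. By
\eqref{cheb} and Bertrand's postulate, $p_k\leq X/2$ and $y-x\leq\log3y$. Hence
$x\geq0.99y$ and $p_k\geq x_1$. Since $|S(u)|\omega(u)\leq0.17/(u\log u)$ on $[x,y]$,
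we get $|K(y)-K(x)|\leq1/y$.

Lemma \ref{lg}, \eqref{Phi} and \eqref{tails} show that $g(N_k)\geq-10^{-4}$. So either
$g(N_k)\geq0$ or $g(N_k)\geq1.01(e^{g(N_k)}-1)$. In both cases \eqref{cg} gives
$g(N_k)\geq-M/(\sqrt y\log y)$. It remains to note that
$-K(y)\geq-K(x)-1/y\geq g(N_k)-1/y$.
\end{proof}

\section{The effect of a zero off the critical line}\label{sz}

In this section we fix $\rho_0=\frac12+z_0\in\cZ$, where $z_0=\de_0+i\tau_0$ and
$\tau_0>0$, and we put $\ell=\log\tau_0>28.7$. For $s,z$ in the right half-plane and
$0<r<\de_0$, let
\begin{gather*}
G(s,z)=\log\left|\frac{s+\bar z}{s-z}\right|
=\frac12\log\Bigl(1+\frac{4\Re s\Re z}{|s-z|^2}\Bigr)\geq0,\\
G(s)=\sum_{\rho\in\cZ}G(s,z),\qquad G_r=\max_{|s-z_0|=r}G(s).
\end{gather*}
The series converges away from the points $z$. Thus $G_r$ is finite unless the circle
passes through one of them.

\begin{lem}\label{lB}
Let $w_j$ be finitely many points with $\Re w_j>0$, let $\alpha_j\in\mathbb C$, and put
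$I=\int_{-\infty}^L|\sum_j\alpha_je^{w_jt}|\,dt$, where $L>0$. If $0<r<\de_0$ and no
$w_j$ lies on the circle $|s-z_0|=r$, then
$$\Bigl|\sum_{|w_j-z_0|<r}\alpha_j\Bigr|\leq
I\,r\,e^{-(\de_0-r)L}\max_{|s-z_0|=r}\exp\sum_jG(s,w_j).$$
\end{lem}

\begin{proof}
Put $P(s)=\sum_j\alpha_je^{w_jL}/(s-w_j)$ and $B(s)=\prod_j(s-w_j)/(s+\bar w_j)$. On
the imaginary axis, $|B|=1$ and
$$P(s)=-e^{sL}\int_{-\infty}^L\sum_j\alpha_je^{w_jt}\,e^{-st}dt,$$
so $|BP|\leq I$ there. The rational function $BP$ has no pole in $\Re s\geq0$ and
vanishes at infinity. Hence $|P|\leq I/|B|$ in this half-plane. By the residue theorem,
the sum to be estimated is $\frac1{2\pi i}\oint e^{-sL}P(s)\,ds$ over the circle.
\end{proof}

\begin{prop}\label{key}
Let $m\geq1$ be an integer, $d=10^{-5}m$ and $L=\log X-d-1$. Assume that $L\geq21+d$
and $\de_0L\geq1$, and put $Q=\sum_\cZ X^\de|\tau|^{-2-m/2}$. If, for one of the signs
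and some $M\geq0$, we have $\pm c(N_k)\leq M$ for all $p_k\leq X/2$, then
\begin{equation}\label{keyeq}
M+3e^d+Q\geq\frac{\exp\bigl((\de_0-r)L-G_r\bigr)}{4rL\tau_0^2}\qquad(0<r<\de_0).
\end{equation}
\end{prop}

\begin{proof}
Let $\sum'$ denote summation over the zeros with $\de\geq1/L$. Put
$$U(t)={\sum}'u_\rho(t),\qquad V(t)={\sum}'a_\rho e^{zt};$$
both functions are real. For $21\leq t\leq L+d$, the other zeros have
$e^{\de t}\leq e^2$, so they contribute less than $0.1$ to $\sum|u_\rho(t)|$ by
\eqref{ub} and \eqref{tails}. Lemma \ref{ltr} and \eqref{Phiu} now give
\begin{equation}\label{one}
\pm U(t)\leq M+3\qquad(21\leq t\leq L+d).
\end{equation}

\emph{Step 1: the mean of $|U|$.} Put $h=10^{-5}$. Let $\chi$ be the convolution of
the indicator function of $[21,L]$ with $m$ copies of the uniform probability density
on $[0,h]$. Then $0\leq\chi\leq1$, $\chi$ is supported in $[21,L+d]$, $\chi=1$ on
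$[21+d,L]$, and $\int\chi\leq L$. For $w=z-\xi$ with $\rho\in\cZ$ and $\xi\geq0$,
$$\left|\int\chi(t)e^{wt}dt\right|
=\left|\frac{e^{wL}-e^{21w}}w\right|\left|\frac{e^{wh}-1}{wh}\right|^m
\leq2e^{-21\xi}X^\de|\tau|^{-1-m/2},$$
because $2/(h|\tau|)\leq|\tau|^{-1/2}$. So $|\int\chi U|\leq Q$ by \eqref{u}. From
\eqref{one} we have $|U|\leq2(M+3)\mp U$ on the support of $\chi$, whence
\begin{equation}\label{L1}
\int_{21+d}^L|U(t)|\,dt\leq2L(M+3)+Q .
\end{equation}

\emph{Step 2: from $U$ to $V$.} By the definition of $F_\rho$,
$$\bigl(e^{-t/2}a_\rho e^{zt}\bigr)'=-\frac{e^{(\rho-1)t}}\rho
=\frac{t^2}{t+1}\Bigl(\frac{e^{-t/2}u_\rho(t)}t\Bigr)'.$$
Integrating by parts over $[t,L]$ and summing over $\rho$, we obtain for $21\leq t\leq L$
$$V(t)-a^*e^{t/2}=\frac t{t+1}U(t)+\int_t^Le^{(t-v)/2}\frac{v+2}{(v+1)^2}U(v)\,dv,$$
where $a^*=e^{-L/2}\bigl(V(L)-\frac L{L+1}U(L)\bigr)$. By \eqref{ub} and \eqref{tails},
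$|a^*|\leq8\cdot10^{-12}$. For $v\geq21$ we have
$\frac v{v+1}+\frac{2(v+2)}{(v+1)^2}\leq1.1$. So the integral of $|V-a^*e^{t/2}|$ over
$[21+d,L]$ is at most $1.1$ times the right side of \eqref{L1}. Over $(-\infty,21+d]$,
termwise estimation with $1/\de\leq L$ bounds it by
$(4L+16)10^{-12}e^{(21+d)/2}\leq Le^d$. Altogether,
\begin{equation}\label{I}
\int_{-\infty}^L|V(t)-a^*e^{t/2}|\,dt\leq3L(M+3e^d+Q).
\end{equation}

\emph{Step 3.} We may assume that $G_r$ is finite. Apply Lemma \ref{lB} to the partial
sums of $V(t)-a^*e^{t/2}$, which converge in $L^1(-\infty,L)$. The exponent $1/2$ lies
outside the circle, and $e^{G(s,1/2)}\leq1.01$ on the circle. By \eqref{arho}, all the
coefficients $a_\rho$ inside have positive real part, and one of them is
$a_{\rho_0}$. Hence
$$0.99\,\tau_0^{-2}\leq3L(M+3e^d+Q)\cdot1.01\,r\,e^{-(\de_0-r)L+G_r},$$
which implies \eqref{keyeq}.
\end{proof}

It remains to find a small circle on which $G$ is small. For the rest of the section we
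assume that $\rho_0$ is almost the rightmost zero at its height:
\begin{equation}\label{P}
\de\leq\de_0(1+2/\ell)\quad\text{for all }\rho\in\cZ\text{ with }
|\tau-\tau_0|\leq\tau_0/2 .
\end{equation}
Let $\cZ_0$ consist of the $\rho\in\cZ$ with $|\tau-\tau_0|\leq\tau_0/1000$. At most
half of the zeros at a given height belong to $\cZ$, and the right side of
\eqref{rosser} is at most $0.2441\log T$ for $T\geq H$. Therefore
\begin{equation}\label{count}
\#\{\rho\in\cZ_0:|\tau-\tau_0|\leq y\}\leq\Bigl(0.245+\frac y{2\pi}\Bigr)\ell
\qquad(y\geq0).
\end{equation}
If $\rho\in\cZ\setminus\cZ_0$ and $|s-z_0|\leq\de_0/8$, then
$G(s,z)\leq|s-z|^{-2}\leq(1002/\tau)^2$. So, by \eqref{tails},
\begin{equation}\label{far}
\sum_{\cZ\setminus\cZ_0}G(s,z)\leq10^{-5}\qquad(|s-z_0|\leq\de_0/8).
\end{equation}

\begin{lem}\label{lav}
Let $\mathcal Y\subset\cZ_0$ have at most $n_0+by$ elements with
$|\tau-\tau_0|\leq y$, for every $y\geq0$. Let $0<R\leq\de_0/8$ and $L\geq0$. Then
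there is $r\in(0,R)$ such that
$$rL+\max_{|s-z_0|=r}\sum_{\mathcal Y}G(s,z)\leq
\frac{RL}2+(n_0+bR)\log\frac{9\de_0}R+1.1\pi b\de_0 .$$
\end{lem}

\begin{proof}
We average over $r$ with the probability measure $d\nu=dr/(\pi\sqrt{r(R-r)})$ on
$(0,R)$. Its mean is $R/2$, and $\int\log|r-\lambda|\,d\nu=\log(R/4)$ for
$0\leq\lambda\leq R$.

Put $a=2.2\de_0$ and $\lambda=|z-z_0|$. On the circle $|s-z_0|=r$, \eqref{P} gives
$4\Re s\Re z\leq4\cdot\frac98\cdot1.07\de_0^2\leq a^2$. Hence
$G(s,z)\leq\frac12\log(1+a^2/(r-\lambda)^2)$. Let $\bar G(\lambda)$ be the
$\nu$-mean of this majorant. For $\lambda\leq R$,
$$\bar G(\lambda)\leq\log\frac{4\sqrt{a^2+R^2}}R\leq v_0:=\log\frac{9\de_0}R .$$
For $\lambda>R$, the function $\bar G$ decreases and is at most
$\frac12\log(1+a^2/(\lambda-R)^2)$. Thus $\bar G(\lambda)>v>0$ implies $v<v_0$ and
$|\tau-\tau_0|\leq\lambda\leq R+a/\sqrt{e^{2v}-1}$. Consequently
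$$\sum_{\mathcal Y}\bar G(|z-z_0|)\leq
\int_0^{v_0}\Bigl(n_0+bR+\frac{ab}{\sqrt{e^{2v}-1}}\Bigr)dv
\leq(n_0+bR)v_0+\frac{\pi ab}2 .$$
Some $r$ does at least as well as the average.
\end{proof}

\begin{lem}\label{lsharp}
Let $A,\mu,\kappa$ be as in Theorem \ref{main}\,{\rm(iii)} and let $0<\eta<1/10$. There
is $r\in(0,\eta^2\de_0)$ such that
$$G_r\leq\bigl(\kappa(\de_0)+O(\eta\log(1/\eta))\bigr)\ell+O_{\eta,A}(1).$$
The first implied constant is absolute, and both are effective.
\end{lem}

\begin{proof}
We use Lemma \ref{lav} with $R=\eta^2\de_0$ and $L=0$. With \eqref{count} and
\eqref{far}, it gives $G_r\ll_\eta\ell$ for some $r$. So we may suppose that $\tau_0$
is large in terms of $\eta$. The symbol $o(\cdot)$ refers to $\tau_0\to\infty$; it is
effective and depends on $\eta$ only.

By \eqref{P}, the function $Z(s)=\zeta(\frac12+s)$ has no zero with
$\Re s>\de_0+\eta^3/2$ and $|\Im s-\tau_0|\leq\tau_0/2$. We follow Littlewood's
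argument \cite[\S14.2]{Tit}. On the disc with centre $2+iv$ and radius
$2-\de_0-2\eta^3/3$, where $|v-\tau_0|\leq\tau_0/4$, the Borel--Carath\'eodory theorem
gives $\log Z\ll_\eta\ell$. On the concentric disc of radius $1$ we have
$\log Z\ll1$. The three circles theorem and Cauchy's inequality then give
\begin{equation}\label{lit}
\log Z(s)=o(\ell),\quad\frac{Z'}Z(s)=o(\ell)\qquad
(\Re s\geq\de_0+\eta^3,\ |\Im s-\tau_0|\leq\tau_0/4).
\end{equation}
Let $s=\sigma+i\tau_0$ with $\de_0+\eta^3\leq\sigma\leq3$. By Hadamard's formula,
$\sum_\rho\Re\frac1{s-z}=\frac\ell2+\Re\frac{Z'}Z(s)+O(1)$. The terms with
$|\tau-\tau_0|\leq\tau_0/2$ are positive, and the others have total modulus $O(1)$.
Hence
\begin{equation}\label{lin}
\sum_{\cZ_0}\Re\frac1{s-z}\leq\ell,\quad\text{with every term positive.}
\end{equation}
We use this as in Linnik's density lemma.

\smallskip\noindent
{\bf Case 1, $\de_0\leq\eta$.} For $0\leq y\leq1$, take $s=2\eta+y+i\tau_0$. Each
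$\rho\in\cZ_0$ with $|\tau-\tau_0|\leq y$ contributes at least $1/(5(\eta+y))$ to
\eqref{lin}. So there are at most $5(\eta+y)\ell$ of them, and by \eqref{count} this
remains true for $y>1$. Lemma \ref{lav} with $n_0=5\eta\ell$, $b=5\ell$, together with
\eqref{far}, gives $G_r\ll\eta\log(1/\eta)\,\ell$.

\smallskip\noindent
{\bf Case 2, $\de_0>\eta$.} Let $\mathcal Y$ consist of the zeros with
$|z-z_0|\leq\eta\de_0$. For $s=z_0+\eta\de_0$, each of them satisfies
$\Re(s-z)\geq\eta\de_0/2$ and $|s-z|\leq2\eta\de_0$. So $\#\mathcal Y\leq4\eta\ell$ by
\eqref{lin}. Lemma \ref{lav} with $b=0$ provides a circle $|s-z_0|=r<\eta^2\de_0$ on
which $\mathcal Y$ contributes $O(\eta\log(1/\eta)\,\ell)$ to $G$.

The rest of $G$ is harmonic and non-negative in $|s-z_0|<\eta\de_0$. By Harnack's
inequality, it is at most $(1+O(\eta))G(s_1)$ on our circle, where
$s_1=z_0+\eta^2\de_0$. It therefore suffices to prove that
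\begin{equation}\label{Gs1}
G(s_1)\leq(\kappa(\de_0)+2\eta)\ell+O_A(1).
\end{equation}

Put $\sigma_1=\de_0+\eta$ and let $|v-\tau_0|\leq\tau_0/8$. Consider
$Z(s)\tau_0^{s/2}e^{(s-iv)^2}$ on the rectangle $|\Re s|\leq\sigma_1$,
$|\Im s-v|\leq\tau_0/8$. By \eqref{lit} and the functional equation, it is at most
$\tau_0^{\sigma_1/2+o(1)}$ in modulus on both vertical sides. It is negligible on the
horizontal sides. So $|Z(iv)|\leq\tau_0^{\de_0/2+\eta}$. As also
$Z(iv)\ll_A\tau_0^\mu$, we get
\begin{equation}\label{crit}
Z(iv)\ll_A\tau_0^{\kappa(\de_0)+\eta}\qquad(|v-\tau_0|\leq\tau_0/8).
\end{equation}
Let $B(s)$ be the product of $(s-z)/(s+\bar z)$ over a finite part of $\cZ$, and put
$$f(s)=\frac{s-1/2}{s+1/2}\cdot\frac{Z(s)}{(1+s-i\tau_0)B(s)}.$$
In $\Re s\geq0$ we have $Z(s)(s-\frac12)/(s+\frac12)\ll1+|s|$, so $f$ is holomorphic
and bounded there. On the imaginary axis, $f(iv)\ll1$ for $|v-\tau_0|>\tau_0/8$, and
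\eqref{crit} applies otherwise. By the maximum principle,
$|Z(s_1)/B(s_1)|\ll_A\tau_0^{\kappa(\de_0)+\eta}$, uniformly in $B$. Since
$\Re s_1\geq\de_0+\eta^3$, \eqref{lit} gives $\log|Z(s_1)|=o(\ell)$. Letting the finite
part exhaust $\cZ$, we obtain \eqref{Gs1}.
\end{proof}

\section{Proof of the theorems}\label{sp}

\noindent{\bf Theorem \ref{main}\,(i).}
By \eqref{small} we may assume that $n\geq N_{k_0+1}$, so that $\log n\geq x_1$. The
result follows from Proposition \ref{pc}, because
$e^\ga(2+\be+0.214)<4.03<c(N_{66})$, $2.56>c(2)$ and $1.07/3<0.39$.

\medskip\noindent{\bf Theorem \ref{main}\,(ii).}
Since $(\log|\tau|)/\de\geq2\log|\tau|$, the minimum $\Lambda$ is attained, say at
$\rho_0$ with $\tau_0>0$. It suffices to treat this zero. Every $\rho\in\cZ$ satisfies
$\de\leq\de_0(\log|\tau|)/\ell$, so \eqref{P} holds.

Take $X=e^{4\Lambda}=\tau_0^{4/\de_0}$ and $m=8$ in Proposition \ref{key}. Then
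$X^\de\leq\tau^4$ on $\cZ$, so $Q\leq1$. Also $4\ell-0.51\leq\de_0L\leq4\ell$. Apply
Lemma \ref{lav} to $\cZ_0$ with $n_0=0.245\ell$, $b=\ell/(2\pi)$ and
$R=\de_0/8<1/16$. With \eqref{far}, we find $r$ such that $rL\leq\ell/2$ and
$$rL+G_r\leq(0.25+0.255\log72+0.275)\ell+10^{-5}\leq1.62\,\ell .$$
The right side of \eqref{keyeq} is then at least $e^{0.38\ell-0.51}/(2\ell)$, which
exceeds $500$ for $\ell>28.7$. With $M=100$ the left side is less than $105$. So
neither $c(N_k)\leq100$ nor $-c(N_k)\leq100$ can hold for all $p_k\leq X/2$.

\medskip\noindent{\bf Theorem \ref{main}\,(iii).}
Let $C\geq1$, to be chosen later. Let $Y$ be the minimum over $\cZ$ of
$$\bigl(\log C+(2+\kappa(\de)+\eps)\log|\tau|\bigr)/\de,$$
attained at $\rho_0$ with $\tau_0>0$. If $\de>\de_0$ and $|\tau-\tau_0|\leq\tau_0/2$,
minimality gives
$$(\de-\de_0)Y\leq(\de-\de_0)\ell/2+4\log(3/2).$$
As $Y-\ell/2\geq\ell/\de_0$, this implies \eqref{P}.

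Take $X=e^Y$ and $m=8+\lceil\log C\rceil$. Then $X^\de\leq C\tau^4$ on $\cZ$, so
$Q\leq1$. Moreover $e^d\leq2C^{1/10}$, and the conditions on $L$ in Proposition
\ref{key} hold. Put $\Delta=\de_0Y=\log C+(2+\kappa(\de_0)+\eps)\ell$, and take $r$
from Lemma \ref{lsharp}. We have
$$\de_0L\geq\Delta-\frac{d+1}2,\qquad rL\leq\eta^2\Delta,\qquad
\log(4rL)\leq\eta^2\Delta+O(1).$$
So the logarithm of the right side of \eqref{keyeq} is at least
$$(1-2\eta^2)\log C-\frac d2+\bigl(\eps-O(\eta\log(1/\eta))\bigr)\ell-O_{\eta,A}(1).$$
For $\eta$ small in terms of $\eps$, this is at least $\frac12\log C-O_{\eps,A}(1)$.
With $M=100$, the left side of \eqref{keyeq} is at most $101+6C^{1/10}$. This is a
contradiction once $C$ is large in terms of $\eps$ and $A$.

\medskip\noindent{\bf Theorem \ref{main}\,(iv).}
By \eqref{Phi}, Lemma \ref{lg} and \eqref{cg}, we have $c(N_k)\ll p_k^{\de^*}$.

For the lower bound, let $0<\eps<\de^*/5$. Fix $\rho_0$ with $\de_0>\de^*-\eps$, and
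fix $r<\eps$ with $G_r$ finite. For large $X$, take $m=\lceil\eps\log X\rceil$. Then
$$Q\leq X^{\de^*}H^{-m/2}\leq X^{\de^*-14\eps},\qquad3e^d\leq X^\eps,\qquad
L\geq(1-\eps)\log X.$$
The right side of \eqref{keyeq} exceeds $X^{\de^*-3\eps}$ for large $X$. So
$M\geq X^{\de^*-4\eps}$ for either sign.\qed

\medskip\noindent{\bf Corollary \ref{cor}.}
If $\log x\leq4\Lambda/5$, then $x^\de\leq|\tau|^{4/5}$ on $\cZ$, and $D(x)\leq0.11$ by
\eqref{tails}. The lower bound thus follows from (i). The upper bound follows from
(ii), since $\log N_k\leq1.04p_k$.

For Robin's inequality, take $x=p_k\leq e^{4\Lambda}/2$ with $c(N_k)>100$. Then
$x>10^9$ by \eqref{small}. Let $n=\operatorname{lcm}(1,\dots,x)=\prod p^{\alpha_p}$, so
that $\log n=\psi(x)\leq e^{4\Lambda}$. By \eqref{cheb},
$$\sum_{p\leq x}p^{-\alpha_p-1}\leq\frac{\pi(\sqrt x)}x+\sum_{p>\sqrt x}\frac1{p^2}
\leq\frac7{\sqrt x\log x}.$$
Hence
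$$\frac{\sigma(n)}n\geq\Bigl(e^\ga\log\theta(x)+\frac{98}{\sqrt x}\Bigr)
\Bigl(1-\frac7{\sqrt x\log x}\Bigr)\geq e^\ga\log\theta(x)+\frac{85}{\sqrt x}.$$
This exceeds $e^\ga\log\log n$, because $\log\psi(x)-\log\theta(x)\leq1.3/\sqrt x$ by
\eqref{cheb} and \eqref{cp}.\qed

\medskip\noindent{\bf Theorem \ref{liminf}.}
Assume RH and put $W(x)=\sum_\rho a_\rho x^{i\tau}$. By \cite[Proposition 3.1]{N2},
$c(N_k)=e^\ga(2+W(x))+O(1/\log x)$ for $p_k\leq x<p_{k+1}$. Since $W\geq-\be$, it is
enough to show that $\liminf W<-0.0414$.

We use the kernel method of Anderson and Stark \cite{AS}. By \cite[Appendix A]{BT},
the first $500$ positive ordinates satisfy no non-trivial integer relation with
coefficients of modulus at most $5\cdot10^5$. By \eqref{rosser} and partial summation,
$N(800)<500$ and $\be':=\sum_{|\tau|>800}a_\rho\leq0.00236$. With $q=10^5$, form the
product of Fej\'er kernels
$$\prod_{0<\tau\leq800}\ \sum_{|j|\leq q}\Bigl(1-\frac{|j|}{q+1}\Bigr)e^{ij(\tau t+\pi)}
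\geq0 .$$
Its mean value over $t>0$ is $1$. For $0<\tau\leq800$, its mean value against
$\cos\tau t$ is $-q/(q+1)$. Averaging $W(e^t)$ with this weight gives
$$\liminf W\leq-\frac q{q+1}(\be-\be')+\be'<-0.0414 .\qquad\qed$$

\medskip
We end with the obstacle to removing $\kappa(\de)$ from Theorem \ref{main}\,(iii). It
concerns a model and asserts nothing about $\zeta$. Fix an integer $q\geq13$ and
$\de_0$ slightly below $4/q$, and let $\ell=\log\tau_0\to\infty$. Consider the points
$$z_j=\de_0-y_j^2/\ell+i(\tau_0+y_j),\qquad y_j=4\pi j/\ell,\qquad y_j^2<\de_0\ell .$$
With their mirror images they have the density $\ell/(2\pi)$ of the zeros at height
$\tau_0$. Summing over all $j\in\mathbb Z$, Poisson's formula gives
$$\sum_je^{(z_j-i\tau_0)t}=e^{\de_0t}\frac{\ell^{3/2}}{4\sqrt{\pi t}}
\sum_{k\in\mathbb Z}\exp\Bigl(-\frac{\ell(t-k\ell/2)^2}{4t}\Bigr).$$
For $t\geq1$, the added indices contribute $O(\ell^{3/2})$. Also
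$(\frac14-z_j^2)^{-1}=\tau_0^{-2}(1+O(\sqrt\ell/\tau_0))$ for the original ones. The
peak at $t=q\ell/2$ has height $o(\tau_0^2)$. So the analogue of $V(t)$ is $o(1)$ for
$1\leq t\leq(\frac{q+1}2-\eps)\ell$, and $\frac{q+1}2$ is as close as we wish to
$2/\de_0+1/2$. This is the exponent in (iii). To lower it, one would have to show that
the zeros of $\zeta$ never form such an arc.

It also remains open whether $\liminf c(N_k)=e^\ga(2-\be)$ under RH.

\end{document}
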